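\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Logarithmic forms and Schubert varieties]{Logarithmic forms, Schubert varieties and the Linial arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hilbert series of the modules of logarithmic forms of every order for the arrangements of all weakly chordal graphs, and for the cone over the Linial arrangement. For the inversion arrangement of a permutation, the resulting $q$-analogue of the number of regions counts invertible matrices avoiding the diagram of the permutation. It is the Poincar\'e polynomial of the corresponding Schubert variety exactly when this variety is defined by inclusions, and in that case it is also the Hilbert series of the Solomon--Terao algebra. For the homogenized Linial arrangement we obtain $(1+q)^{n-1}$ times the Poincar\'e polynomial of Feigin's degenerate flag variety. For the Linial arrangement we obtain a $q$-analogue of the formula of Postnikov and Stanley, in which the denominator $2^n$ becomes $2(1+\sqrt q)^{n-1}$.
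\end{abstract}
\maketitle

\section*{Introduction}

The median Genocchi numbers have two geometric interpretations that look unrelated. Feigin~\cite{Fe} showed that the normalized numbers are the Euler characteristics of the degenerate flag varieties. Hetyei~\cite{He} showed that $H_{2n-1}$ counts the regions of the homogenized Linial arrangement, or equivalently the alternation acyclic tournaments on $n$ vertices. He closed his paper by suggesting that a $q$-count of regions might explain why a power of $2$ appears both in $H_{2n-1}$ and in the formula of Postnikov and Stanley~\cite{PS} for the regions of the Linial arrangement.

The first coincidence is part of a much larger one. Proving a conjecture of Postnikov, Hultman, Linusson, Shareshian and Sj\"ostrand~\cite{HLSS} showed that the inversion arrangement $\A_w$ of a permutation $w$ has as many regions as the Schubert variety $X_w$ has cells if and only if $X_w$ is \emph{defined by inclusions} in the sense of Gasharov and Reiner~\cite{GR}. One would like the arrangement to know the dimensions of the cells as well. Counting regions by distance achieves this only for smooth $X_w$, as shown by Oh, Postnikov and Yoo~\cite{OPY}. Every real arrangement also has a canonical $q$-analogue $R(\A;q)$ of its number of regions, due to Solomon and Terao~\cite{ST} and built from logarithmic forms of all orders. For ideal arrangements it is the Poincar\'e polynomial of a Hessenberg variety~\cite{AHMMS}. Abe, Maeno, Murai and Numata~\cite[Corollary 4.3]{AMMN} deduced from a theorem of Slofstra~\cite{Sl} that $R(\A_w;q)$ is the Poincar\'e polynomial of $X_w$ in the smooth case, and they asked for its topological meaning in general~\cite[Question 5.1]{AMMN}. All these results concern free arrangements, where the forms of order one determine everything. The Linial arrangements are not free, and the degenerate flag varieties are singular.

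This paper removes the freeness assumption. We prove that $R(\A_w;q)$ is the Poincar\'e polynomial of $X_w$ if and only if $X_w$ is defined by inclusions, and that the Solomon--Terao algebra of $\A_w$ then has the same Hilbert series as the cohomology ring of $X_w$ (Theorem~\ref{thm:schubert}). For an arbitrary $w$ we show that $R(\A_w;q)$ counts invertible matrices over $\F_q$ (Theorem~\ref{thm:matrices}), namely those that Lewis and Morales~\cite{LM1} compared with Bruhat intervals. A special case joins the interpretations of Feigin and Hetyei degree by degree (Corollary~\ref{cor:genocchi}). We also find all the Hilbert series for the Linial arrangement in closed form (Theorem~\ref{thm:linial}). In both of Hetyei's settings the power of $2$ becomes the value at $q=1$ of an explicit polynomial factor.

Underlying these results is Theorem~\ref{thm:graphs}: a graph is weakly chordal if and only if its module of logarithmic $p$-derivations has projective dimension at most $p$ for every $p$, and all the Hilbert series then obey a deletion-contraction rule. The closest earlier results concern order one. Abe, K\"uhne, M\"ucksch and M\"uhlherr~\cite{AKMM} proved the characterization for $p=1$. Abe and Murai~\cite{AM1,AM2} described the logarithmic $1$-forms and vector fields of all graphic arrangements. Abe and Faenzi~\cite{AF} treated the vector fields of deformations of Linial type. Addition and deletion in higher orders were studied by Abe~\cite{A1,A2} and by Abe and Denham~\cite{AD}, whose exact sequences we use. The difficulty is that these sequences are usually not right exact. Our starting point is that, under a depth condition which reproduces itself, right exactness in order one implies right exactness in every order.

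Section~\ref{sec:prelim} collects the results we quote, and Section~\ref{sec:lift} proves the lifting principle just mentioned. We apply it to graphs in Section~\ref{sec:graphs}, pass to matrices in Section~\ref{sec:matrices}, and reach Schubert varieties and Genocchi numbers in Section~\ref{sec:schubert}. The Linial arrangement occupies Sections~\ref{sec:linial} and~\ref{sec:closed}. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Logarithmic forms}

Let $\A$ be a central arrangement in $V=\C^\ell$, let $S=\C[V]$, and let $Q$ be the product of the linear forms $\alpha_H$ defining its hyperplanes. The module $\Omega^p(\A)$ consists of the rational $p$-forms $\omega$ such that $Q\omega$ is regular and $d\alpha_H\wedge\omega$ has no pole along $H$, for each $H\in\A$. The module $D^p(\A)$ consists of the polynomial $p$-vector fields whose contraction with each $d\alpha_H$ is divisible by $\alpha_H$. Both are graded by the degree of the coefficients. We need the following standard facts, see~\cite[Chapter 4]{OT} and~\cite{AM1}.

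These modules are reflexive, and $D^p(\A)\cong Q\cdot\Omega^{\ell-p}(\A)$. Their localizations at a prime ideal depend only on the hyperplanes whose equations lie in that ideal. For a flat $X$, let $\A_X$ be the set of hyperplanes containing $X$. Then $\Omega^\bullet(\A_X)$ is the tensor product of the logarithmic forms of the induced arrangement in $V/X$ with the regular forms on $X$, and similarly for $D^\bullet$. By Saito's criterion, $\ell$ linearly independent homogeneous elements of $\Omega^1(\A)$ whose degrees $-e_1,\ldots,-e_\ell$ add up to $-|\A|$ form a basis. In that case $\A$ is \emph{free} with exponents $e_i$, and $\Omega^p(\A)=\bigwedge^p\Omega^1(\A)$.

Fix $H\in\A$. Let $\A'=\A-\{H\}$, and let $\A''$ be the arrangement cut out on $H$. Multiplication by $\alpha_H$ and restriction to $H$ give exact sequences (see \cite{AD} or \cite[Section 3]{AM1})
\begin{gather}
0\to\Omega^p(\A)(-1)\to\Omega^p(\A')\to\Omega^p(\A''),\label{eq:O}\\
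0\to D^p(\A')(-1)\to D^p(\A)\to D^p(\A'').\label{eq:D}
\end{gather}

The arrangement is \emph{tame} if $\pd\Omega^p(\A)\le p$ for all $p$, and \emph{dually tame} if $\pd D^p(\A)\le p$ for all $p$; compare~\cite{DS}. By the Auslander--Buchsbaum formula, these conditions say that $\depth D^p(\A)\geq p$, respectively $\depth\Omega^p(\A)\geq p$, for all $p$. Free arrangements satisfy both.

\subsection{The polynomials of Solomon and Terao}

We write $[t]=[t]_q=(1-q^t)/(1-q)$ and set
\[
\chi_q(\A,t)=\sum_{p}\Hilb(\Omega^p(\A);q)(-q^t)^p,\qquad
R(\A;q)=\sum_p\Hilb(D^p(\A);q)(-q)^p .
\]
Treating $q^t$ as a variable, $\chi_q(\A,t)$ records all the Hilbert series. It equals $\prod_i[t-e_i]$ when $\A$ is free. Solomon and Terao~\cite{ST} proved that $\chi_q(\A,t)$ tends to the characteristic polynomial as $q\to1$. Since
\begin{equation}\label{eq:Rchi}
R(\A;q)=(-1)^\ell q^{|\A|+\ell}\chi_q(\A,-1),
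\end{equation}
Zaslavsky's formula shows that $R(\A;1)$ is the number of regions if $\A$ is real.

For a real arrangement and a positive definite quadratic form $\eta$, the \emph{Solomon--Terao algebra} is
\[
ST(\A,\eta)=S/(\theta(\eta):\theta\in D^1(\A)).
\]
If $\A$ is tame, its Hilbert series is $R(\A;q)$~\cite[Theorem 1.8]{AMMN}.

\subsection{Graphs and permutations}

The arrangement $\A_G$ of a graph $G$ on $n$ vertices consists of the hyperplanes $x_a=x_b$ in $\C^n$, one for each edge $ab$. It is free if and only if $G$ is chordal. A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least $5$. A \emph{two-pair} is a pair of nonadjacent vertices $a,b$ such that every induced path between them has two edges. Equivalently, their common neighbors separate them. We write $G+ab$ for the graph with the edge $ab$ added, and $G/ab$ for the simple graph obtained by identifying $a$ and $b$.

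\begin{theorem}[\cite{HHM,SS}]\label{thm:twopair}
A weakly chordal graph $G$ that is not complete has a two-pair. For every two-pair $a,b$, the graphs $G+ab$ and $G/ab$ are weakly chordal.
\end{theorem}

The edges of the \emph{inversion graph} $G_w$ of $w\in S_n$ are the inversions of $w$, and we put $\A_w=\A_{G_w}$. Both $G_w$ and its complement are comparability graphs, so $G_w$ is weakly chordal~\cite{Go}. The Poincar\'e polynomial of $X_w$ is $P_w(q)=\sum_{u\le w}q^{\ell(u)}$, a sum over a Bruhat interval. By~\cite{GR}, the variety $X_w$ is defined by inclusions if and only if $w$ avoids the patterns
\begin{equation}\label{eq:patterns}
4231,\qquad 35142,\qquad 42513,\qquad 351624 .
\end{equation}
We call such a $w$ a \emph{Gasharov--Reiner permutation}. The four patterns are involutions, so this class is closed under taking inverses.

\begin{theorem}[Lewis--Morales {\cite[Theorem 3.1]{LM1}}]\label{thm:LM}
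The number of $g\in GL_n(\F_q)$ having $g_{i,w_j}=0$ whenever $i<j$ and $w_i<w_j$ equals $(q-1)^nq^{\binom n2+\ell(w)}P_w(1/q)$ for all prime powers $q$ if and only if $w$ is a Gasharov--Reiner permutation.
\end{theorem}

\subsection{The two Linial arrangements}

The \emph{Linial arrangement} consists of the hyperplanes $x_i-x_j=1$ for $1\le i<j\le n$. Postnikov and Stanley~\cite{PS} showed that its regions correspond to the semiacyclic tournaments, and that their number is
\begin{equation}\label{eq:PS}
2^{-n}\sum_{k=0}^n\binom nk(k+1)^{n-1}.
\end{equation}
Its \emph{cone} $\mathcal C_n$ in $\C^{n+1}$ consists of $z=0$ and the hyperplanes $x_i-x_j=z$. Hetyei's \emph{homogenized Linial arrangement} $\mathcal H_{2n-2}$ consists of the hyperplanes $x_i-x_j=y_i$ for $1\le i<j\le n$, in the space with coordinates $x_1,\ldots,x_n,y_1,\ldots,y_{n-1}$ and $\sum x_i=0$.

\section{Lifting logarithmic forms from a hyperplane}\label{sec:lift}

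The localization argument in the next proof is of the kind used in~\cite{A1,A2,AD}. Depth disposes of the orders $p\ge3$, and the Euler field then reduces order two to orders one and three.

\begin{theorem}\label{thm:lift}
Let $H\in\A$.
\begin{enumerate}
\item[(a)] If $\A$ is dually tame and the last map in \eqref{eq:O} is onto for $p=1$, then it is onto for every $p$.
\item[(b)] Suppose that $\A'$ is tame, that $\pd D^1(\A')\le1$, and that $\A'_X$ is free for each flat $X\subseteq H$ of $\A$ of codimension $3$. Then the last map in \eqref{eq:D} is onto for every $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases write the sequence as $0\to K^p\to M^p\to N^p$, and let $C^p$ be the cokernel of the last map. For a flat $X\subseteq H$, consider the arrangement induced by $\A_X$ in $V/X$. Each of its modules and cokernels, tensored with $\C[X]$, is a direct summand of the corresponding one for $\A_X$. Localizing at the ideal of $X$ therefore shows that the hypotheses pass to this arrangement.

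Suppose that some $C^p$ is nonzero. Replace $\A$ with the arrangement in $V/X$, where $X$ has the smallest codimension for which some cokernel remains nonzero. Then $\A$ is essential and, by locality, every $C^p$ has finite length. Clearly $C^0=0$, and $N^p=0$ for $p\ge\ell$. Hence $\ell\ge2$ and $\A'\neq\emptyset$.

Let $I^p$ be the image of $M^p$, and let $\m$ be the maximal homogeneous ideal. Reflexivity gives $\depth M^p\ge2$ and $\depth N^p\ge1$, so the long exact sequences of local cohomology give injections
\[
C^p\hookrightarrow H^1_\m(I^p)\hookrightarrow H^2_\m(K^p).
\]
Thus $C^p=0$ whenever $\depth K^p\ge3$. In both cases $\depth K^p\ge p$, so $C^p=0$ for $p\ge3$.

In case (a), $C^1=0$ by assumption. In case (b), $\depth K^1\ge\ell-1\geq 3$ if $\ell\ge4$, and $K^1$ is free if $\ell=3$. If $\ell=2$, then $N^1$ is generated by the restriction of the Euler field $E$. So $C^1=0$ in case (b) as well.

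Finally, let $\delta=d\beta/\beta$, where $\beta$ defines a hyperplane of $\A'$. Exterior multiplication and contraction by $E$ and $\delta$ preserve the logarithmic modules and commute with restriction to $H$. Since $\delta(E)=1$, an element $\nu\in N^2$ satisfies
\[
\nu=\iota_E(\delta\wedge\nu)+\delta\wedge\iota_E\nu\quad\text{in case (a)},\qquad
\nu=\iota_\delta(E\wedge\nu)+E\wedge\iota_\delta\nu\quad\text{in case (b)}.
\]
The right hand sides are obtained from elements of $N^3$ and $N^1$, which lift. Hence $C^2=0$, a contradiction.
\end{proof}

To check surjectivity in order one we carry explicit generators along the induction. Fix a finite set $\Xi$ of linear forms on $V$, no three of which lie on an affine line. A \emph{clique} of $\A$ is a nonempty set $K\subseteq\Xi$ in which the difference of any two elements defines a hyperplane of $\A$. To a clique we attach the divided difference
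\[
\omega_K=\sum_{\xi\in K}\frac{d\xi}{\prod_{\xi'\in K-\{\xi\}}(\xi-\xi')} .
\]
For graphs these are, up to sign, the generators of Abe and Murai~\cite{AM1}. The form $\omega_K$ has degree $1-|K|$, and it is logarithmic. Indeed, the pairs $\{\xi,\xi'\}\subseteq K$ whose difference defines a given hyperplane are disjoint. The two terms of such a pair add up to a multiple of $d(\xi-\xi')/(\xi-\xi')$ plus another form, where the multiplier and the other form have no pole along that hyperplane. We will also use the recurrence of divided differences,
\begin{equation}\label{eq:divdiff}
(\xi-\xi')\,\omega_K=\omega_{K-\{\xi'\}}-\omega_{K-\{\xi\}}\qquad\text{for distinct }\xi,\xi'\in K.
\end{equation}

\begin{definition}
We call $\A$ \emph{good} with respect to $\Xi$ if it is dually tame and $\Omega^1(\A)$ is generated by the forms $\omega_K$ of its cliques.
\end{definition}

\begin{proposition}\label{prop:good}
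Suppose that $\A$ is good with respect to $\Xi$, and that $\A''$ is good with respect to the set of restrictions of $\Xi$ to $H$. Suppose also that
\begin{enumerate}
\item[(i)] each clique of $\A$ contains at most one pair of forms that agree on $H$;
\item[(ii)] each clique of $\A''$ is the restriction of a clique of $\A'$.
\end{enumerate}
Then $\A'$ is good, and
\begin{equation}\label{eq:rec}
\chi_q(\A',t)=q\,\chi_q(\A,t)+\chi_q(\A'',t).
\end{equation}
\end{proposition}

\begin{proof}
No two elements of a clique $K$ of $\A'$ agree on $H$, so $\omega_K$ restricts to the form of the restricted clique. By (ii), the last map in \eqref{eq:O} is onto for $p=1$. By Theorem~\ref{thm:lift}(a) it is onto for all $p$. This gives \eqref{eq:rec}, as well as
\[
\depth\Omega^p(\A')\ge\min\bigl(\depth\Omega^p(\A),\depth\Omega^p(\A'')\bigr)\ge p .
\]
The module $\Omega^1(\A')$ is generated by the lifts provided by (ii) and by the forms $\alpha_H\omega_K$, where $K$ is a clique of $\A$. Either such a $K$ is a clique of $\A'$, or it contains exactly one pair of forms that agree on $H$. In the second case \eqref{eq:divdiff} expresses $\alpha_H\omega_K$ in terms of two cliques of $\A'$.
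\end{proof}

\section{Weakly chordal graphs}\label{sec:graphs}

\begin{theorem}\label{thm:graphs}
The arrangement $\A_G$ is dually tame if and only if $G$ is weakly chordal. If $G$ is weakly chordal and $a,b$ is a two-pair, then
\begin{equation}\label{eq:graphrec}
\chi_q(\A_G,t)=q\,\chi_q(\A_{G+ab},t)+\chi_q(\A_{G/ab},t).
\end{equation}
\end{theorem}

\begin{proof}
If $G$ is not weakly chordal, then $\pd D^1(\A_G)\ge2$ by~\cite{AKMM}. For weakly chordal $G$ we show that $\A_G$ is good with respect to $\Xi=\{x_1,\ldots,x_n\}$, by induction on the number of nonadjacent pairs.

If $G$ is complete, the forms of the cliques $\{x_1,\ldots,x_i\}$, for $1\le i\le n$, have a triangular coefficient matrix. They form a basis by Saito's criterion.

Otherwise let $a,b$ be any two-pair, and apply Proposition~\ref{prop:good} to $\A=\A_{G+ab}$ and the hyperplane $x_a=x_b$. Both $\A$ and $\A''=\A_{G/ab}$ are good, by Theorem~\ref{thm:twopair} and induction. Condition (i) is clear. For (ii), take a clique of $G/ab$ containing the merged vertex. Each of its other vertices is adjacent in $G$ to $a$ or to $b$. If one of them, $c$, were not adjacent to $b$, and another, $d$, were not adjacent to $a$, then $a,c,d,b$ would be an induced path with three edges. So they are all adjacent to $a$ or all adjacent to $b$, and the clique lifts.
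\end{proof}

Apply \eqref{eq:graphrec} repeatedly, with any choice of two-pairs, until only complete graphs are left. Each partition $\pi$ of the vertices of $G$ into independent sets arises exactly once, as the vertex set of one of these complete graphs. Let $\st(\pi)$ be the number of edge additions made on the way to it, and let $|\pi|$ be the number of its blocks.

\begin{corollary}
For a weakly chordal graph $G$, and independently of all choices,
\[
\sum_p\Hilb(\Omega^p(\A_G);q)(-q^t)^p=\sum_\pi q^{\st(\pi)}\,[t][t-1]\cdots[t-|\pi|+1].
\]
\end{corollary}

For example, the $4$-cycle gives $[t][t-1]\bigl((1+q)[t-2]\cdot q+q^2\cdot q[t-2][t-3]/q+1\bigr)$. By \eqref{eq:Rchi} its $q$-count of regions is $1+3q+5q^2+4q^3+q^4$, in agreement with the computation in~\cite{AMMN}.

\section{Counting invertible matrices}\label{sec:matrices}

For a partial order $P$ on $\{1,\ldots,n\}$, let $N(P)$ be the number of $g\in GL_n(\F_q)$ such that $g_{ij}=0$ whenever $i<_Pj$. The \emph{incomparability graph} of $P$ joins the incomparable pairs.

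\begin{theorem}\label{thm:matrices}
If the incomparability graph $G$ of $P$ is weakly chordal and has $e$ edges, then
\[
N(P)=(q-1)^nq^{\binom n2+e}\,R(\A_G;1/q).
\]
\end{theorem}

We combine Fourier duality with Gaussian elimination, two tools that Lewis and Morales~\cite{LM2} applied to such counts. The right pivot is supplied by the following observation.

\begin{lemma}\label{lem:cover}
If $G$ is weakly chordal and not complete, then some cover relation of $P$ is a two-pair of $G$.
\end{lemma}

\begin{proof}
Choose a two-pair $a<b$ whose interval in $P$ is as small as possible, and let $Z$ be its set of common neighbors. Suppose that $a<c<b$. An element incomparable to both $a$ and $b$ is incomparable to $c$, so $c$ is adjacent to all of $Z$. Since $Z$ separates $a$ from $b$, it separates $c$ from one of them. That element and $c$ form a two-pair with a smaller interval, a contradiction.
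\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
Let $\psi$ be a nontrivial additive character of $\F_q$, and put $\gamma_n(k)=(-1)^k\prod_{i=1}^{n-k}(q^i-1)$. For an $n\times n$ matrix $X$ of rank $k$ we have the classical evaluation (see~\cite{De})
\begin{equation}\label{eq:gauss}
\sum_{g\in GL_n(\F_q)}\psi\Bigl(\sum_{i,j}X_{ij}g_{ij}\Bigr)=q^{\binom n2}\gamma_n(k).
\end{equation}
This is clear for $k=0$. For $k>0$ we may take $X=\operatorname{diag}(1,\ldots,1,0,\ldots,0)$. Adding multiples of the other columns of $g$ to its first column shows that the terms cancel unless $g_{1j}=0$ for all $j>1$. What remains is $-q^{n-1}$ times the sum for $(n-1,k-1)$, and \eqref{eq:gauss} follows by induction.

Let $|P|$ be the number of strict relations of $P$. Let $T(P)$ be the sum of $\gamma_n(\rank X)$ over all matrices $X$ supported on these relations. Orthogonality of characters and \eqref{eq:gauss} give $N(P)=q^{\binom n2-|P|}T(P)$. We must therefore prove that
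\[
U(P):=q^{-|P|}(q-1)^{-n}T(P)\quad\text{equals}\quad W(G):=q^eR(\A_G;1/q).
\]
For an antichain both are $[1][2]\cdots[n]$.

Otherwise take a cover $a<b$ as in Lemma~\ref{lem:cover}. Let $P^-$ be $P$ with this one relation removed. Let $P''$ be obtained by replacing $a$ and $b$ with a single element, lying above the elements below $a$ and below the elements above $b$. These are partial orders with incomparability graphs $G+ab$ and $G/ab$.

We claim that $i<j$ whenever $i<b$, $a<j$, $i\ne a$ and $j\ne b$. This is clear if $i<a$ or $b<j$. In the remaining case $i$ is incomparable to $a$, and $j$ is incomparable to $b$. We cannot have $j\le i$, since $b$ covers $a$. If $i$ and $j$ were incomparable, then $a,i,j,b$ would be an induced path in $G$. This proves the claim.

The matrices with $X_{ab}=0$ contribute $T(P^-)$ to $T(P)$. If $X_{ab}\ne0$, form the Schur complement
\[
Y_{ij}=X_{ij}-X_{ib}X_{aj}/X_{ab}\qquad(i\ne a,\ j\ne b),
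\]
and let its row $b$ and its column $a$ represent the new element of $P''$. By the claim, $Y$ is supported on the relations of $P''$. Each such $Y$ arises from $(q-1)q^d$ matrices $X$, where $d=|P|-|P''|-1$ is the number of further relations in row $a$ and column $b$. Since $\rank X=\rank Y+1$ and $\gamma_n(k+1)=-\gamma_{n-1}(k)$, we get $T(P)=T(P^-)-(q-1)q^dT(P'')$. In other words,
\[
qU(P)=U(P^-)-U(P'').
\]
By \eqref{eq:Rchi} we have $W(G)=(-q)^{-n}\chi_{1/q}(\A_G,-1)$, so \eqref{eq:graphrec} gives
\[
qW(G)=W(G+ab)-W(G/ab).
\]
The theorem follows by induction on $|P|$.
\end{proof}

\section{Schubert varieties and the median Genocchi numbers}\label{sec:schubert}

We can now prove our main result.

\begin{theorem}\label{thm:schubert}
For $w\in S_n$ we have $R(\A_w;q)=P_w(q)$ if and only if $X_w$ is defined by inclusions. In that case $\A_w$ is tame, and for every positive definite quadratic form $\eta$ and every $i$,
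\[
\dim ST(\A_w,\eta)_i=\dim H^{2i}(X_w,\C).
\]
\end{theorem}

The first statement follows at once. Let $i<_Pj$ when $i<j$ and $w_i<w_j$. The incomparability graph of $P$ is $G_w$, and after a permutation of the columns $N(P)$ counts the matrices of Theorem~\ref{thm:LM}. Now compare that theorem with Theorem~\ref{thm:matrices}. The last statement follows from the first and from tameness, which is the content of Proposition~\ref{prop:tame} below.

We use the reduction pairs of~\cite{HLSS}, and we identify the vertices of $G_w$ with the entries of $w$. Let $a=w_i>b=w_{i+1}$ be the first descent of $w$. Among the entries with values between $b$ and $a$, let $I$ be the set of those preceding $a$, and $J$ the set of those following $b$. The descent is \emph{light} if $J=\emptyset$. It is \emph{heavy} if no entry following $b$ is smaller than $b$, and every element of $I$ exceeds every element of $J$. For a Gasharov--Reiner permutation $w$ other than the identity, the first descent of $w$ or of $w^{-1}$ is light or heavy (\cite[Proposition 5.6]{HLSS}, in the form given in~\cite[Section 3]{LM1}).

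\begin{lemma}\label{lem:closed}
Suppose that the first descent $a>b$ of a Gasharov--Reiner permutation $w$ is light or heavy. Then the deletion and the contraction of the edge $ab$ of $G_w$ are inversion graphs of Gasharov--Reiner permutations.
\end{lemma}

\begin{proof}
Exchanging $a$ and $b$ deletes the edge. A new occurrence of a pattern \eqref{eq:patterns} would use $ba$ as an ascent whose top exceeds all earlier letters. The ascents of this kind are $35$ in $35142$, $25$ in $42513$, and $35$ and $16$ in $351624$. Each is followed by a letter of intermediate value, so the descent is not light. The first three are followed by the letter $1$, and in the last case the earlier letter $3$ is smaller than the later letter $4$. So the descent is not heavy either.

If the descent is light, every neighbor of $a$ other than $b$ is a neighbor of $b$. The contraction is then the inversion graph of $w$ with the entry $a$ removed.

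If it is heavy, the other neighbors of $a$ form the set $J$, and those of $b$ form the set $I$. The contraction is the inversion graph of the word obtained by replacing $ab$ with one entry $c$, whose value lies between those of $J$ and those of $I$. Consider an occurrence of a pattern \eqref{eq:patterns} in this word. It must use $c$. It uses no entry preceding $c$ outside $I$, since such entries belong to no inversion. If it used no element of $I$, then replacing $c$ with $a$ would give an occurrence in $w$. The elements of $I$ increase from left to right, and they are the entries next above $c$ in value. So the pattern begins with $k+1,k+2,\ldots,k+s,k$ for some $k$ and some $s\ge1$. None of the four patterns does.
\end{proof}

\begin{proposition}\label{prop:tame}
The inversion arrangement of a Gasharov--Reiner permutation is tame.
\end{proposition}

\begin{proof}
We use induction on the number of inversions, starting from the empty arrangement. Since $G_w\cong G_{w^{-1}}$, we may assume that the first descent $a>b$ of $w$ is light or heavy. Let $\A=\A_w$ and let $H$ be the hyperplane $x_a=x_b$. By Lemma~\ref{lem:closed} and induction, $\A'$ and $\A''$ are tame. Regarding a module on $H$ as an $S$-module raises its projective dimension by one.

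In the light case, $\A''$ is the arrangement of $G_w-a$. Pulling back along the projection that forgets $x_a$ gives a right inverse to the last map in \eqref{eq:O}. Hence
\[
\pd\Omega^p(\A)\le\max\bigl(\pd\Omega^p(\A'),\ \pd_S\Omega^p(\A'')-1\bigr)\le p .
\]

In the heavy case the edge $ab$ lies in no triangle. Let $X\subseteq H$ be a flat of codimension $3$. If $\A'_X$ were not free, its graph would be a $4$-cycle having $ab$ as a chord, and $ab$ would lie in a triangle. Moreover $\pd D^1(\A')\le1$ by Theorem~\ref{thm:graphs}. Theorem~\ref{thm:lift}(b) thus makes \eqref{eq:D} a short exact sequence, and
\[
\depth D^p(\A)\ge\min\bigl(\depth D^p(\A'),\depth D^p(\A'')\bigr)\ge p .\qedhere
\]
\end{proof}

Let $\operatorname{pr}_i$ be the projection of $\C^m$ that kills the $i$-th basis vector. Feigin's \emph{degenerate flag variety} $Fl^a_m$ consists of the tuples of subspaces $(U_1,\ldots,U_{m-1})$ of $\C^m$ with $\dim U_i=i$ and $\operatorname{pr}_{i+1}U_i\subseteq U_{i+1}$. Its Euler characteristic is the normalized median Genocchi number $H_{2m+1}/2^m$~\cite{Fe}.

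\begin{corollary}\label{cor:genocchi}
The homogenized Linial arrangement is tame and dually tame. The Hilbert series of its Solomon--Terao algebra is
\[
R(\mathcal H_{2n-2};q)=(1+q)^{n-1}\sum_i\dim H^{2i}(Fl^a_{n-1},\C)\,q^i .
\]
\end{corollary}

\begin{proof}
Put $m=n-1$. The linear forms $x_i-y_i$ and $x_{j+1}$, for $1\le i,j\le m$, are coordinates on the ambient space, and the hyperplanes equate them for $i\le j$. This is the graphic description of Lazar and Wachs~\cite{LW}. The graph is the inversion graph of
\[
v=(m+1)\,1\,(m+2)\,2\,\cdots\,(2m)\,m .
\]
The inverse of $v$ has one descent, while each pattern \eqref{eq:patterns} has two. So $v$ is a Gasharov--Reiner permutation, and Theorems~\ref{thm:graphs} and~\ref{thm:schubert} apply.

To identify $P_v$ we follow Cerulli Irelli and Lanini~\cite{CL}. Let $F_i$ be spanned by $e_1,\ldots,e_i$. The permutation $v$ has a descent at every odd position, and its first $2i$ values are $1,\ldots,i,m+1,\ldots,m+i$. Hence $X_v$ consists of the flags with $F_i\subseteq V_{2i}\subseteq F_{m+i}$ for all $i$. Forgetting the subspaces of odd dimension exhibits $X_v$ as a $(\mathbb P^1)^m$-bundle. Identify $F_{m+i}/F_i$ with $\C^m$ by reading indices modulo $m$, and put $U_i=V_{2i}/F_i$. The condition $V_{2i}\subseteq V_{2i+2}$ becomes $\operatorname{pr}_{i+1}U_i\subseteq U_{i+1}$, so the base of the bundle is $Fl^a_m$.
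\end{proof}

For $n=4$ we get $(1+q)^3(1+2q+3q^2+q^3)$. At $q=1$ this counts the $56$ alternation acyclic tournaments on four vertices.

\section{Completing the Linial arrangement}\label{sec:linial}

The cone $\mathcal C_n$ is not graphic, but Proposition~\ref{prop:good} still applies if we add hyperplanes in a suitable order. Let $\pi$ be a partition of $\{1,\ldots,n\}$. We take a coordinate $x_B$ for each block $B$ and one more coordinate $z$, and we write $l_B=\min B$ and $r_B=\max B$. Declare some pairs of blocks to be \emph{joined}, and consider the hyperplanes
\begin{equation}\label{eq:stage}
z=0,\qquad x_B-x_C=z\ \ (B\ne C,\ l_B<r_C),\qquad x_B=x_C\ \ (B,C\text{ joined}).
\end{equation}
Let $\Xi$ consist of the forms $x_B$ and $x_B+z$. A clique is then a nonempty set
\[
\{x_B:B\in U\}\cup\{x_C+z:C\in W\},
\]
where each of $U$ and $W$ consists of pairwise joined blocks, and $l_B\le r_C$ for all $B\in U$ and $C\in W$.

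Let $\A_\pi$ be the arrangement in which all pairs are joined. Number the blocks $1,\ldots,k$ in increasing order of their minima, and put $o_i=|\{j<i:r_j>l_i\}|$. Freeness of arrangements of this kind goes back to Athanasiadis~\cite{Ath}. We need a basis coming from cliques.

\begin{proposition}\label{prop:terminal}
The arrangement $\A_\pi$ is good. It is free with exponents $0,1,k+o_2,\ldots,k+o_k$.
\end{proposition}

\begin{proof}
Let $K_i$ be the clique with $U=\{1,\ldots,i\}$ and $W=\{j:r_j\ge l_i\}$. It has $k+1+o_i$ elements. The forms $dx_1$ and $dz/z$ come from the cliques $\{x_1\}$ and $\{x_1,x_1+z\}$. Since $|\A_\pi|=1+k(k-1)+\sum o_i$, Saito's criterion reduces our task to showing that $dx_1,dz/z,\omega_{K_2},\ldots,\omega_{K_k}$ are independent. In each $\omega_{K_i}$ the coefficients of $dx_1,\ldots,dx_k$ add up to zero. It therefore suffices to show that $\omega_{K_2},\ldots,\omega_{K_k}$ are independent modulo $dz$.

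Let $\lambda$ be a new variable, and put $A(\lambda)=\prod_j(\lambda-x_j)$. The coefficient of $dx_j$ in $\omega_{K_i}$ is the sum of the residues at $x_j$ and at $x_j+z$ of
\[
\prod_{\xi\in K_i}\frac1{\lambda-\xi}=\frac{N_i(\lambda)}{A(\lambda)A(\lambda-z)},\qquad
N_i(\lambda)=\prod_{j>i}(\lambda-x_j)\prod_{r_j<l_i}(\lambda-x_j-z).
\]
Note that $\deg N_i<k$. Suppose that $\sum_{i\ge2}\kappa_i\omega_{K_i}\equiv0$ modulo $dz$, with $\kappa_i\in\C(x,z)$. The corresponding combination of rational functions has opposite residues at $x_j$ and $x_j+z$. So it equals $f(\lambda)-f(\lambda-z)$, where $f$ is a combination of the fractions $1/(\lambda-x_j)$. This difference is $O(\lambda^{-k-1})$ at infinity, hence $f=O(\lambda^{-k})$ and $f=\kappa/A(\lambda)$. Consequently
\[
\sum_{i\ge2}\kappa_iN_i=\kappa\Delta,\qquad\text{where }\Delta=A(\lambda-z)-A(\lambda).
\]

It remains to see that $\Delta,N_2,\ldots,N_k$ are linearly independent, and we may check this at $x=0$, $z=-1$. There $N_i=\lambda^{k-i}(\lambda+1)^{c_i}$, where $0=c_1\le c_2\le\cdots\le c_k$ and $c_i\le i-1$. These $k$ polynomials form a basis of the polynomials of degree less than $k$. For $c_i\le b\le i-1$, the polynomial $\lambda^{k-i}(\lambda+1)^b$ has nonnegative coordinates in this basis. This follows by induction on $b$, using
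\[
\lambda^{k-i}(\lambda+1)^b=\lambda^{k-i}(\lambda+1)^{b-1}+\lambda^{k-(i-1)}(\lambda+1)^{b-1}
\]
when $b>c_i$. Now $\Delta=\sum_{i=1}^k\lambda^{k-i}(\lambda+1)^{i-1}$, and the first summand is $N_1$. So the coefficient of $N_1$ in $\Delta$ is positive, as needed.
\end{proof}

An \emph{arc} of $\pi$ is a pair $(a,b)$, with $a<b$, of consecutive elements of a block. A \emph{nesting} is a pair of arcs $(a,b)$, $(a',b')$ with $a<a'<b'<b$. For a partition with $k$ blocks we set
\[
\st(\pi)=\binom k2+\sum_{\text{arcs }(a,b)}(b-a-1)-(\text{number of nestings}).
\]

\begin{theorem}\label{thm:sum}
The cone $\mathcal C_n$ is dually tame, and $\chi_q(\mathcal C_n,t)=[t][t-1]\,L_n(q,t)$, where
\[
L_n(q,t)=\sum_\pi q^{\st(\pi)}\prod_{i=2}^{k}[t-k-o_i].
\]
The sum runs over all partitions $\pi$ of $\{1,\ldots,n\}$, and $k=|\pi|$.
\end{theorem}

\begin{proof}
A \emph{stage} $(j,\pi,i)$ is the following instance of \eqref{eq:stage}. Every element greater than $j$ is a singleton of $\pi$. The remaining blocks $B_1,\ldots,B_s$, now listed in decreasing order of their maxima, are pairwise joined. If $j<n$, the singleton $v=\{j+1\}$ is joined to $B_1,\ldots,B_i$. No other pairs are joined. The cone $\mathcal C_n$ is the stage with $j=1$ and $i=0$. A stage with $j<n$ and $i=s$ is the same as $(j+1,\pi,0)$, and the stages with $j=n$ are the arrangements $\A_\pi$.

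Let $\A'$ be a stage with $j<n$ and $i<s$. Put $B=B_{i+1}$, and let $H$ be the hyperplane $x_v=x_B$. Then $\A$ is the stage $(j,\pi,i+1)$. The restriction $\A''$ is the stage $(j+1,\pi'',0)$, where $\pi''$ merges $B$ and $v$ into one block $M$. We check the two conditions of Proposition~\ref{prop:good}.

The pairs of forms that agree on $H$ are $\{x_B,x_v\}$ and $\{x_B+z,x_v+z\}$. A clique containing both would have $v\in U$ and $B\in W$, which is impossible because $l_v>r_B$. This proves (i).

For (ii), take a clique of $\A''$ given by $U$ and $W$. If $M\in U$, replace it there with $B$, which has the same minimum and is joined to the other members of $U$. Suppose that $M\in W$. If all other members of $W$ are among $B_1,\ldots,B_i$, replace $M$ in $W$ with $v$, which has the same maximum. Otherwise $W$ contains a block whose maximum is less than $r_B$. Every member of $U$ then has minimum less than $r_B$, and we replace $M$ in $W$ with $B$. In all cases we obtain a clique of $\A'$ with the required restriction.

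By downward induction from Proposition~\ref{prop:terminal}, every stage is good, and \eqref{eq:rec} holds at every step. Each $\A_\pi$ is reached along exactly one path, and we count the hyperplanes added along it. An element that begins a new block contributes the number of earlier blocks, for a total of $\binom k2$. The right end $b$ of an arc $(a,b)$ contributes the number of elements between $a$ and $b$ that are last in their blocks at that moment. This is $b-a-1$ minus the number of arcs nested inside $(a,b)$. The total is $\st(\pi)$.
\end{proof}

\section{A closed formula}\label{sec:closed}

\begin{theorem}\label{thm:linial}
Put $m=n-1$ and
\[
\Pi_p(q)=\sum_{k\in\mathbb Z}(-1)^kq^{\binom{k+1}2}\binom m{p+k}\binom m{p-k}.
\]
Then
\begin{equation}\label{eq:hilb}
\sum_p\Hilb(\Omega^p(\mathcal C_n);q)\,u^p=\frac{(1+u)(1+u/q)}{(1-q)^{n+1}}\sum_{p=0}^{m}q^{-\binom{p+1}2}\,\Pi_p(q)\,u^p .
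\end{equation}
Equivalently, with $q=r^2$,
\begin{equation}\label{eq:qPS}
L_n(q,t)=\frac1{2(1+r)^{n-1}}\sum_{k=0}^n\left(\binom{n-1}{k-1}r^{t(k-1)}+\binom{n-1}{k}r^{(t-1)k}\right)[t-k]_r^{\,n-1}.
\end{equation}
\end{theorem}

\begin{proof}
Multiply the sum in Theorem~\ref{thm:sum} by $(1-q)^m$, and expand each product by \emph{marking} $p$ blocks other than the first. Since $\binom k2-pk=\binom{k-p}2-\binom{p+1}2$, we obtain
\begin{equation}\label{eq:expand}
(1-q)^mL_n(q,t)=\sum_p(-q^t)^pq^{-\binom{p+1}2}Z_p .
\end{equation}
Here $Z_p$ is the sum, over the partitions with $p$ marked blocks, of $(1-q)^{n-k}$ times $q$ raised to the power
\[
\binom{k-p}2+\sum_{\text{arcs }(a,b)}(b-a-1)-(\text{number of nestings})-\sum_{i\text{ marked}}o_i .
\]
To prove \eqref{eq:hilb} we must show that $Z_p=\Pi_p$.

We compute $Z(y)=\sum_pZ_py^p$ by reading $1,\ldots,n$ from left to right. Each element receives a factor $q$ for every arc passing over it. Each nesting is counted when its inner arc closes, and each of the $n-k$ arcs receives a factor $1-q$ when it closes. Suppose that $h$ arcs are open and $c$ unmarked blocks have been started. The next element does one of three things:
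\begin{itemize}
\item it closes an arc, with total weight $(1-q)q^{h-1}(1+q^{-1}+\cdots+q^{1-h})=1-q^h$;
\item it starts an unmarked block, with weight $q^{h+c}$;
\item it starts a marked block, for which $o_i=h$, with weight $y$.
\end{itemize}
Afterwards it may or may not open an arc. Writing $X=q^c$, the transfer operator is
\begin{align*}
(\mathsf Tf)(h,X)={}&(1-q^h)\bigl(f(h-1,X)+f(h,X)\bigr)+q^hX\bigl(f(h,qX)+f(h+1,qX)\bigr)\\
&+y\bigl(f(h,X)+f(h+1,X)\bigr).
\end{align*}
The element $1$ starts an unmarked block, and no arc is open at the end. Hence $Z(y)=f(0,q)+f(1,q)$ for $f=\mathsf T^m\phi_0$, where $\phi_0(h,X)=\delta_{h,0}$.

For $0\le h\le j$ put
\[
\phi_j(h,X)=\prod_{i=0}^{h-1}(1-q^{j-i})\prod_{i=0}^{j-h-1}(q^iX-1),
\]
and let $\phi_j(h,X)=0$ otherwise. Cancelling common factors verifies that, for $h\geq0$,
\begin{align*}
\phi_j(h+1,X)&=(1-q^j)\,\phi_{j-1}(h,X),\\
\phi_j(h,qX)+\phi_j(h+1,qX)&=q^{j-h}\phi_j(h,X),\\
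\phi_{j+1}(h,X)-(1-q^h)\,\phi_j(h-1,X)&=(q^jX-q^h)\,\phi_j(h,X).
\end{align*}
Substituting these in the definition of $\mathsf T$ gives
\[
\mathsf T\phi_j=\phi_{j+1}+(1+y)\phi_j+y(1-q^j)\phi_{j-1}.
\]
The second identity also gives $\phi_j(0,q)+\phi_j(1,q)=q^j\phi_j(0,1)=\delta_{j,0}$. So $Z(y)$ is the total weight of the Motzkin paths of length $m$, where an up step has weight $1$, a level step has weight $1+y$, and a down step from height $j$ has weight $y(1-q^j)$.

By the Touchard--Riordan formula~\cite{Ri}, the Dyck paths of length $2i$ with down step weights $1-q^j$ have total weight $\sum_{k\in\mathbb Z}(-1)^kq^{\binom{k+1}2}\binom{2i}{i+k}$. Inserting the level steps and writing $y=s^2$, we find that $Z(y)$ is the constant term in $\zeta$ of
\[
\bigl(1+s^2+s\zeta+s\zeta^{-1}\bigr)^m\sum_{k\in\mathbb Z}(-1)^kq^{\binom{k+1}2}\zeta^{-2k}.
\]
The first factor is $(1+s\zeta)^m(1+s\zeta^{-1})^m$. Hence $Z_p=\Pi_p$, and \eqref{eq:hilb} is proved.

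Finally, substitute $a=p+k$ and $b=p-k$ in \eqref{eq:expand}. Since $\binom{k+1}2-\binom{p+1}2=-b(a+1)/2$, we get
\begin{align*}
(1-r^2)^mL_n(q,t)&=\sum_{a,b}\frac{(-1)^b+(-1)^a}2\binom ma\binom mb\,r^{t(a+b)-b(a+1)}\\
&=\frac12\sum_a\binom mar^{ta}(1-r^{t-a-1})^m+\frac12\sum_b\binom mbr^{(t-1)b}(1-r^{t-b})^m .
\end{align*}
This is \eqref{eq:qPS}.
\end{proof}

Letting $r\to1$ in \eqref{eq:qPS} recovers the characteristic polynomial $2^{-n}\sum_k\binom nk(t-k)^{n-1}$ of Postnikov and Stanley. The divisibility in their formula is the specialization of a divisibility of polynomials.

\begin{corollary}\label{cor:div}
For every integer $t$, the sum in \eqref{eq:qPS} is divisible by $2(1+r)^{n-1}$ in $\mathbb Z[r,r^{-1}]$, and the quotient involves only even powers of $r$. At $t=-1$ and $r=1$ this gives the integrality of \eqref{eq:PS}.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:sum}, $L_n(q,t)$ belongs to $\mathbb Z[q,q^{-1}]$.
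\end{proof}

For $n=3$ and $n=4$, the polynomial $R(\mathcal C_n;q)/(1+q)$ equals
\[
1+2q+3q^2+q^3\qquad\text{and}\qquad1+3q+6q^2+10q^3+9q^4+6q^5+q^6 .
\]
These refine the numbers $7$ and $36$ of semiacyclic tournaments.

\section{Concluding remarks}\label{sec:concl}

Corollaries~\ref{cor:genocchi} and~\ref{cor:div} account for the two powers of $2$ noticed by Hetyei by means of one invariant. For the homogenized arrangement the factor $(1+q)^{n-1}$ is the Poincar\'e polynomial of the fiber of a bundle. For the Linial arrangement the factor $2(1+\sqrt q)^{n-1}$ comes from extracting the even part of a series in $\sqrt q$. Both explanations are algebraic. We have not found statistics on the two classes of tournaments that realize these polynomials, and we do not know whether $\mathcal C_n$ is tame.

Theorem~\ref{thm:schubert} is an equality of Hilbert series. For the standard quadratic form the two rings differ already when $w=4123$~\cite[Proposition 4.4]{AMMN}. It would be interesting to connect them by a flat family whenever $X_w$ is defined by inclusions.

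By Theorem~\ref{thm:matrices}, the coefficientwise inequality conjectured by Klein, Lewis and Morales~\cite[Conjecture 6.6]{KLM} becomes the statement that $R(\A_w;q)\le P_w(q)$ for every $w$. The same theorem shows that their matrix count, divided by $(q-1)^n$, has nonnegative coefficients whenever $\A_w$ is tame. This is one reason to ask for a classification of the tame inversion arrangements. Theorem~\ref{thm:lift} holds for arbitrary arrangements, so it is also available for the inversion arrangements of the other Weyl groups.

\end{document}
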